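# The singularities of $C^*BG$: the nucleus conjecture and the Ω-Tate spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees described the singularity category of $C^*BG$ by modules over the Ω-Tate spectrum when $G$ is orientable. For all compact Lie groups, we determine exactly when his functor is fully faithful and when it is an equivalence onto the perfect modules. We prove the Benson–Greenlees conjecture that the support of the singularity category is the nucleus. We also extend Ω-Tate duality to all pairs of objects, and prove the Benson–Greenlees generation conjecture for Chevalley groups at non-torsion primes.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$ and $G$ a compact Lie group, for example a finite group. Write $R=R_G=C^*(BG;k)$ and $H=H_G=H^*(BG;k)=\pi_{-*}R$, with augmentation ideal $\mathfrak m$. All primes are homogeneous.

An $R$-module is *finitely generated* (fg) if its homotopy is finitely generated over $H$. The fg modules form $D^b(R)$, and the perfect modules form $D^c(R)$. The singularity category of [GS] is $D_{sg}(R)=D^b(R)/D^c(R)$. We write $\widehat{\mathrm{Hom}}$ for its mapping spectra.

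Put $\mathcal E=\mathrm{Hom}_R(k,k)\simeq C_*(\Omega BG^\wedge_p)$. The *Ω-Tate spectrum* $\mathcal T=L_k\mathcal E$ is its $k$-nullification. With $\Gamma$ the derived $\mathfrak m$-torsion functor, put
$$M^\dagger=\mathrm{Hom}_k(\Gamma M,k),\qquad \omega=\omega_G=R^\dagger .$$

- $G$ is *regular* if $\pi_*\mathcal E$ is finite dimensional. For finite $G$ this means $p$-nilpotent [BG, Theorem 7.3].
- $G$ is *Gorenstein of shift $a$* if $\omega\simeq\Sigma^{-a}R$.
- $G$ is *orientable* if its adjoint representation is $k$-orientable. It is then Gorenstein of shift $\dim G$ [DGI, 10.3].

For an elementary abelian $p$-subgroup $E$, let $V_E$ be the image of $\operatorname{Spec}H_E\to\operatorname{Spec}H$. The *nucleus* is
$$Y_G=\bigcup\{V_E : C_G(E)\text{ is not regular}\}.$$
For finite groups this is the nucleus of [BCR].

### Previous results

The main theorem of Greenlees [G, Corollary 9.6] says that, for orientable $G$, the functor $M\mapsto \mathrm{Hom}_R(k,M)\otimes_{\mathcal E}\mathcal T$ induces an equivalence
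$$D_{sg}(R)\simeq D^b(\mathcal T).$$
Here $D^b(\mathcal T)\supseteq D^c(\mathcal T)$ is defined using an auxiliary embedding of $G$ in a connected group. He also proves Tate duality for $\mathcal T$ [G, §5].

For finite $G$, Benson and Greenlees [BG] made two conjectures.

- **Nucleus conjecture.** The support of $D_{sg}(R)$ is $Y_G$.
- **Generation conjecture.** $D^b(R)$ is generated by $C^*BS$, for $S$ a Sylow $p$-subgroup.

They proved both when $Y_G\subseteq\{\mathfrak m\}$. They also showed that the generation conjecture implies that the support is contained in $Y_G$. Benson and Carlson [BC] proved generation for $\mathbb Z/3^r\times\Sigma_3$ at $p=3$ and for $\mathbb Z/2\times A_4$ at $p=2$. Peirce [P] proved the analogue of the nucleus conjecture for compact Lie groups whose Weyl group has order invertible in $k$. I know of no further cases of either conjecture.

### New results

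**Theorem A (the nucleus conjecture).** *For every $G$ and every prime $\mathfrak p$ of $H$, the following are equivalent.*

- (a) $\mathfrak p\notin Y_G$.
- (b) *Some homogeneous $\zeta\notin\mathfrak p$ annihilates every morphism of $D_{sg}(R)$.*
- (c) *$(\pi_*\widehat{\mathrm{Hom}}(M,M))_{\mathfrak p}=0$ for every fg module $M$.*
- (d) *$M_{\mathfrak p}$ is perfect over $R_{\mathfrak p}$ for every fg module $M$.*

**Theorem B (the Ω-Tate comparison).** *For every $G$ we have $\mathcal T\simeq\widehat{\mathrm{Hom}}(k,k)$, and Greenlees's functor is $\Psi=\widehat{\mathrm{Hom}}(k,-)\colon D_{sg}(R)\to D(\mathcal T)$. Moreover:*

1. *On mapping spectra, $\Psi$ is derived $\mathfrak m$-adic completion.*
2. *$\Psi$ is fully faithful if and only if $C_G(g)$ is Gorenstein for every $g$ of order $p$.*
3. *$\Psi$ is an equivalence $D_{sg}(R)\simeq D^c(\mathcal T)$ if and only if $C_G(g)$ is regular for every $g$ of order $p$.*

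For finite $G$, it follows that $D^b(\mathcal T)=D^c(\mathcal T)$ exactly when the centralizers of elements of order $p$ are $p$-nilpotent. The "if" direction of this special case is essentially in [BG].

Two examples show what happens beyond the orientable case. Let $p$ be odd and $G=T^3\rtimes\{\pm1\}$. Then $H=k[a,b,c]^{\pm1}$ is Cohen–Macaulay, so $\pi_*\omega$ is its canonical module, which needs three generators. Thus $G$ is not Gorenstein, but (3) applies to it. For $S^1\times G$, part (2) shows that $\Psi$ is not fully faithful.

**Theorem C (duality).** *Let $G$ be Gorenstein of shift $a$. For all fg modules $M,N$ there is a natural equivalence*
$$\widehat{\mathrm{Hom}}(N,M)\simeq\Sigma^{a+1}\,\widehat{\mathrm{Hom}}(M,N)^\dagger .$$
*The category $D_{sg}(R)$ has finite-dimensional morphism spaces if and only if the condition in B(3) holds. In that case $\Sigma^{-a-1}$ is a Serre functor.*

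The case $M=N=k$ is Tate duality for $\mathcal T$.

Say that $G$ has *central parameters* if $\pi_*\mathcal E$ is a finite module over the subalgebra generated by the images of finitely many Hochschild classes $\tau_i\in\pi_*\mathrm{Hom}_{R\otimes_kR}(R,R)$. This is the Koszul dual form of the condition in [G, §10].

Let $T$ be a maximal torus, and let $S$ be the preimage in $N_G(T)$ of a Sylow $p$-subgroup of $N_G(T)/T$. For finite $G$, this is a Sylow subgroup. Put $A=R_S$.

**Theorem D (generation).** *If $G$ has central parameters, then $A$ generates $D^b(R)$ in a bounded number of steps, and*
$$D_{sg}(R)\simeq D^c\big(\widehat{\mathrm{Hom}}(A,A)\big).$$
*The class of such groups is closed under products. It contains the regular groups and $A_4$ at $p=2$. It contains the Chevalley group $L(q)$ whenever $L$ is a compact connected Lie group without $p$-torsion in its homology and $p\nmid q$.*

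This includes $GL_n(q)$, $SL_n(q)$ and $Sp_{2n}(q)$ for every $p\nmid q$. Since $\Sigma_3=SL_2(2)$, it also includes both families of [BC].

I do not prove the generation conjecture for all finite groups. Nor do I identify the image of $\Psi$ for non-orientable groups outside case B(3).

The idea of passing to centralizers comes from Benson [B], and the use of flag manifolds from Quillen [Q]. The shearing argument in Lemma 3.2 is in the spirit of Duflot and Broto–Henn. Theorem C is modelled on Buchweitz's duality, and Lemma 7.1 on Gulliksen's theorem [Gu].

## 2. Preliminaries

We suppress suspensions when saying that one map factors through another. "Bounded above" refers to homotopy degrees, so fg modules are bounded above. Write $DM=\mathrm{Hom}_R(M,R)$.

We use these standard facts.

- $H$ is Noetherian, $H_L$ is finite over $H$ for closed $L\le G$, and the sets $V_E$ cover $\operatorname{Spec}H$ [Q].
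- By the Eilenberg–Moore theorem, $\pi_*(k\otimes_Rk)$ and its dual $\pi_*\mathcal E$ are degreewise finite dimensional. Also $G$ is regular if $\pi_0G$ is a $p$-group.

Fix a system of parameters $x=(x_1,\dots,x_r)$ for $H$, of even degrees. Write $M/\!/x$ for the Koszul object and $K_n=R/\!/(x_1^n,\dots,x_r^n)$. Then $\Gamma M=\operatorname{colim}DK_n\otimes_RM$, and the completion of $M$ is $\lim K_n\otimes_RM$; see [DG].

A module $M$ is complete if and only if $\mathrm{Hom}_R(R[1/\zeta],M)=0$ for all $\zeta$ in a set generating an ideal with radical $\mathfrak m$. Hence bounded-above modules are complete, and $\mathrm{Hom}_R(M,N)$ is complete whenever $N$ is. A map of complete modules is an equivalence if it becomes one after applying $/\!/x$.

A map is an *$X$-ghost* if it induces zero on $\pi_*\mathrm{Hom}_R(X,-)$. We use Kelly's ghost lemma: if $X'$ is a retract of a module with an $n$-step filtration whose quotients are sums of shifts of $X$, then a composite of $n$ $X$-ghosts is an $X'$-ghost.

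**Lemma 2.1.**

1. *If $M,N$ are fg, then $M\otimes_RN$ is bounded above and degreewise finite dimensional.*
2. *A module with finite-dimensional total homotopy lies in $\mathrm{thick}(k)$. This applies to $M/\!/x$ for fg $M$.*
3. *If $M$ is fg and $n=\dim\pi_*(k\otimes_RM)$ is finite, then $M$ is an iterated extension of $n$ shifts of $R$. If $G$ is regular, every fg module is perfect.*

*Proof.* Suppose that $M,N$ have homotopy in degrees $\le a$ and $\le b$. By the reduced bar complex, $\mathrm{Tor}^H_s(\pi_*M,\pi_*N)$ lies in internal degrees $\le a+b-s$. So $M\otimes_RN$ has homotopy in degrees $\le a+b$.

Apply this to the fibre of $R\to k$. It shows that if $a$ is the top degree of $M$, then $\pi_aM\to\pi_a(k\otimes_RM)$ is injective.

There is therefore a map $M\to\Sigma^ak$ that is onto in homotopy, and (2) follows by induction on dimension. Likewise, coning off a nonzero class $\Sigma^aR\to M$ lowers $\dim\pi_*(k\otimes_RM)$ by one, and this dimension is zero only if $M=0$. This proves the first assertion of (3).

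If $G$ is regular, $k\otimes_R(M/\!/x)$ is finite dimensional by (2). It has $k\otimes_RM$ as a summand, which proves the second assertion.

Finally, $(M/\!/x)\otimes_R(N/\!/x)$ is degreewise finite by (2). If $Q$ is bounded above and $Q/\!/x_i$ is degreewise finite, then so is $Q$, by descending induction on degree. This completes (1). ∎

For fg $M$, construct a tower
$$M=M_0\to M_1\to M_2\to\cdots \tag{2.1}$$
by taking $M_{j+1}$ to be the cofibre of a $\pi_*$-surjection from a finite free module to $M_j$. The maps are $R$-ghosts. The fibres $P_j$ of $M\to M_j$ are perfect, with colimit $M$. For fg $N$, the modules $\pi_*\mathrm{Hom}_R(P_j,N)$ are bounded above and degreewise finite. So there is no $\lim^1$ term, and
$$\pi_*\mathrm{Hom}_R(M,N)=\lim_j\pi_*\mathrm{Hom}_R(P_j,N). \tag{2.2}$$

**Lemma 2.2.**

1. *The functor $(-)^\dagger=\mathrm{Hom}_R(-,\omega)$ preserves fg modules and commutes with restriction of scalars along $R\to R_L$, for closed $L\le G$.*
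2. *If $Q$ is bounded above and degreewise finite, then $Q\to Q^{\dagger\dagger}$ is an equivalence.*
3. *$G$ is Gorenstein if and only if $k\otimes_R\omega$ is finite dimensional. In particular, regular groups are Gorenstein.*

*Proof.* (1) For fg $M$, the spectral sequence $H^*_{\mathfrak m}(\pi_*M)\Rightarrow\pi_*\Gamma M$ shows that $\pi_*\Gamma M$ is Artinian. Its graded dual is therefore fg. Since $H_L$ is finite over $H$, the two torsion functors agree.

(2) Both sides are complete, so we may replace $Q$ by $Q/\!/x$. This module and its $\dagger$-dual are torsion. The map is then ordinary $k$-linear biduality.

(3) If $k\otimes_R\omega$ is finite dimensional, then $\omega$ is perfect. So $D\omega\otimes_R\omega\simeq\mathrm{Hom}_R(\omega,\omega)\simeq R$ by (2). Thus $k\otimes_R\omega$ is one dimensional, and $\omega$ is a shift of $R$ by Lemma 2.1(3). The converse is clear. ∎

**Lemma 2.3.** *The category $D_{sg}(R)$ is idempotent complete, and there are natural cofibre sequences*
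$$DM\otimes_RN\xrightarrow{\ \nu_{M,N}\ }\mathrm{Hom}_R(M,N)\to\widehat{\mathrm{Hom}}(M,N). \tag{2.3}$$

*Proof.* The mapping spectrum in the quotient is $\operatorname{colim}\mathrm{Hom}_R(M,N/P)$, taken over perfect modules $P\to N$ [NS, Theorem I.3.3]. Since $\mathrm{Hom}_R(M,P)=DM\otimes_RP$ and $\operatorname{colim}P=N$, we obtain (2.3).

A coconnective dg algebra with $H^0=k$ and degreewise finite cohomology has a bounded t-structure on its perfect modules [KN, Theorem 8.1]. A bounded t-structure forces $K_{-1}=0$ [AGH, Theorem 1.1]. By the localization sequence, $K_0D^b(R)$ surjects onto $K_0$ of the idempotent completion of $D_{sg}(R)$. Dense triangulated subcategories are determined by their images in $K_0$ [T], so $D_{sg}(R)$ equals its idempotent completion. ∎

**Lemma 2.4.** *There is an integer $\ell$ such that every composite of $\ell$ $A$-ghosts in $D(R)$ is zero.*

*Proof.* The Euler characteristic $\chi(G/S)=[N_G(T):S]$ is prime to $p$. The transfer therefore makes $R$ an $R$-module retract of $A$. So every $R$-module $M$ is a retract of the $A$-module $N=A\otimes_RM$.

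The group $S\times S$ is regular, so $A$ is perfect over $A\otimes_kA$. Say it is a retract of a bimodule with $\ell$ cells. Then $N=A\otimes_AN$ is a retract of an $\ell$-step extension of shifts of $A\otimes_kN$, which is a sum of shifts of $A$. By the ghost lemma, a composite of $\ell$ $A$-ghosts with source $M$ kills $\mathrm{id}_M$. ∎

## 3. Comparison with centralizers

Fix an elementary abelian $p$-subgroup $E$ and put $C=C_G(E)$. Call a prime of $H_E$ *new* if it does not come from a proper subgroup of $E$. The nilradical of $H_E$ is a new prime.

Let $\xi$ be a real representation of $C$ with $\xi^E=0$. It is $k$-orientable: for odd $p$, choosing one character of the central subgroup $E$ from each conjugate pair gives an invariant complex structure. On $E$, its Euler class is a product of Euler classes of nontrivial characters. Each factor lies only in primes coming from the kernel of that character. Hence:

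$(*)$ *The restriction to $E$ of the Euler class of $\xi$ lies in no new prime.*

Choose a faithful unitary representation $V$ of $G$, with $E$-isotypic decomposition $V=\bigoplus V_\chi$. Consider the partial flag manifold
$$Z=U(V)\Big/\prod_\chi U(V_\chi).$$
Its base point $z$ has stabilizer $C$ in $G$. The tangent space $T_zZ=\bigoplus_{\chi<\chi'}\mathrm{Hom}(V_\chi,V_{\chi'})$ has no nonzero $E$-fixed vector.

Let $i\colon G/C\hookrightarrow Z$ be the orbit of $z$, and let $\eta\in H_C$ be the Euler class of its normal space at $z$. Then $(*)$ applies both to $\eta$ and to the Euler class of $T_zZ$.

For a $G$-space $X$, regard its cochains $k^X$ as a local system of $k$-modules on $BG$. Put $R_Z=(k^Z)^{hG}$. By Leray–Hirsch for flag bundles, $k^Z$ is a finite sum of shifts of the constant system $k$. So $R_Z$ is finite free over $R$.

The Pontryagin–Thom collapse and the Thom isomorphism give a Gysin map of local systems $i_*\colon k^{G/C}\to k^Z$, with $i^*i_*=\eta$. Taking homotopy fixed points gives:
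$$\eta\colon R_C\to R_C\ \text{ factors $R$-linearly through the finite free module }R_Z. \tag{3.1}$$
Applying $\dagger$ gives:
$$\eta\colon \omega_C\to\omega_C\ \text{ factors $R$-linearly through a finite sum of shifts of }\omega. \tag{3.2}$$

**Lemma 3.1.** *Suppose $E$ is minimal with $\mathfrak p\in V_E$. For every $n\geq0$ there is a map of local systems $t$ such that*
$$k\longrightarrow k^{G/C}\xrightarrow{\ \eta^n\ }k^{G/C}\xrightarrow{\ t\ }k$$
*is a class $\zeta\in H$ not in $\mathfrak p$.*

*Proof.* Choose a prime of $H_E$ over $\mathfrak p$. It is new by minimality. Its preimage $\mathfrak q\subset H_C$ lies over $\mathfrak p$, and $\eta\notin\mathfrak q$ by $(*)$.

Thus $i^*i_*(\eta^n)=\eta^{n+1}\notin\mathfrak q$, so $i_*(\eta^n)\notin\mathfrak p\cdot\pi_*R_Z$. Some coordinate of $i_*(\eta^n)$ in a Leray–Hirsch basis therefore lies outside $\mathfrak p$. Let $t$ be $i_*$ followed by that coordinate projection. ∎

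Let $\mathcal N$ be the multiplicative set of non-nilpotent homogeneous elements of $H_E$. These are non-zero-divisors, since $H_E$ is a polynomial algebra, tensored with an exterior algebra when $p$ is odd. Put $F=\mathcal N^{-1}R_E$.

**Lemma 3.2.** *Let $M$ be one of the $R_C$-modules $R_E$ and $\omega_C$, and put $W_M=\pi_*(k\otimes_{R_C}M)$.*

1. *$R_E\otimes_{R_C}M\simeq R_E\otimes_kW_M$ as $R_E$-modules.*
2. *The map $\rho\colon R_E\otimes_RM\to R_E\otimes_{R_C}M$ is onto in homotopy after inverting $\mathcal N$.*
3. *The map $\mathrm{Hom}_k(W_M,H_E)=\pi_*\mathrm{Hom}_{R_C}(M,R_E)\to\pi_*\mathrm{Hom}_R(M,R_E)$ is injective.*
4. *If $C$ is not regular, $W_{R_E}$ is infinite dimensional.*

*Proof.* (1) Since $E$ is central in $C$, multiplication $\mu\colon E\times C\to C$ is a homomorphism. It equals $\mathrm{pr}_2\circ\sigma$, where $\sigma(e,c)=(e,ec)$. So the base change of $M$ along $\mu^*$ is the twist by $\sigma$ of the $R_{E\times C}$-module $R_E\otimes_kM$.

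This module is invariant under the twist. If $M=R_E$, it is $R_{E\times E}$, and $\sigma$ preserves $E\times E$. If $M=\omega_C$, it is $\omega_E\otimes_k\omega_C\simeq\omega_{E\times C}$, which is invariant under every automorphism. Thus
$$R_{E\times C}\otimes_{R_C,\mu^*}M\simeq R_E\otimes_kM.$$
Base change along $R_{E\times C}\to R_{E\times1}$ gives (1).

(2) Consider the maps
$$F\otimes_RM\to F\otimes_{R_Z}M\to F\otimes_{R_C}M.$$
Put $u=i_*(1)$. On homotopy, $i_*i^*$ is multiplication by $u$, and $i^*i_*$ is multiplication by $\eta=i^*u$. So $R_Z[1/u]\simeq R_C[1/\eta]$. Since $\eta$ is invertible in $F$ by $(*)$, the second map is an equivalence.

By Leray–Hirsch, $R_Z\otimes_RR_Z\simeq(k^{Z\times Z})^{hG}$, and multiplication corresponds to restriction $\Delta^*$ to the diagonal. The Gysin map $\Delta_*$ is a map of $R_Z\otimes_RR_Z$-modules. As such a module map, $\Delta^*\Delta_*$ is multiplication by the equivariant Euler class $e(TZ)$.

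Tensoring over $R_Z\otimes_RR_Z$ with $F\otimes_RM$ gives
$$F\otimes_{R_Z}M\to F\otimes_RM\to F\otimes_{R_Z}M.$$
The composite is multiplication by $e(T_zZ)$, which is invertible in $F$ by $(*)$. So $F\otimes_RM\to F\otimes_{R_Z}M$ is split surjective.

(3) Suppose $f\colon R_E\otimes_{R_C}M\to R_E$ is $R_E$-linear and $f\rho=0$. By (2), $\pi_*f$ vanishes after inverting $\mathcal N$. As $H_E$ embeds in its localization, $\pi_*f=0$. The source is free by (1), so $f=0$.

(4) Since $E$ is regular, $k\in\mathrm{thick}(R_E)$. If $W_{R_E}$ were finite dimensional, $k\otimes_{R_C}k$ would be too. ∎

## 4. Proof of Theorem A

**(a)⇒(b).** Choose $E$ minimal with $\mathfrak p\in V_E$. Then $C=C_G(E)$ is regular. The $R_C$-module
$$B=(k^{G/C}\otimes k^{G/S})^{hG}=C^*((G/S)_{hC})$$
is fg, because $G/S$ is a finite $C$-complex. It is therefore perfect over $R_C$.

Multiplication by $\eta$ is a natural endomorphism of the restriction functor $D^c(R_C)\to D_{sg}(R)$. By (3.1) it vanishes on $R_C$. It is consequently nilpotent on every object of $D^c(R_C)$. Choose $n$ such that $\eta^n\colon B\to B$ is zero in $D_{sg}(R)$.

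Take $\zeta\notin\mathfrak p$ from Lemma 3.1 for this $n$. Tensor its factorization with $k^{G/S}$ and take homotopy fixed points. This factors $\zeta\colon A\to A$ through $\eta^n\colon B\to B$. Thus $\zeta\colon A\to A$ is zero in $D_{sg}(R)$, so it factors through a perfect module $P$.

Choose $m$ such that any composite of $m$ $R$-ghosts is a $P$-ghost. Let $M$ be any fg module, with tower (2.1). Then $\zeta$ times the map $M_j\to M_{j+m}$ is an $A$-ghost. By Lemma 2.4, $\zeta^\ell$ times the map $M\to M_{\ell m}$ is zero. But $M\to M_{\ell m}$ is invertible in $D_{sg}(R)$. Hence $\zeta^\ell\,\mathrm{id}_M=0$ in $D_{sg}(R)$ for every $M$.

**(b)⇒(c)** is immediate.

**(c)⇒(d).** For some $\zeta\notin\mathfrak p$, the map $\zeta\colon M\to M$ factors through a perfect module. So $M_{\mathfrak p}$ is a retract of a perfect $R_{\mathfrak p}$-module.

**(d)⇒(a).** Suppose $\mathfrak p\in V_E$ with $C_G(E)$ not regular. Homogeneous elements outside $\mathfrak p$ restrict into $\mathcal N$, so $F$ is an $R_{\mathfrak p}$-algebra. By (d) applied to $R_E$, the $F$-module $F\otimes_RR_E$ is perfect. Its homotopy is thus finitely generated over $\pi_*F$. By Lemma 3.2 it surjects onto $\pi_*F\otimes_kW_{R_E}$, which is free of infinite rank. This is a contradiction. ∎

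## 5. Proof of Theorem B

### Identification of $\mathcal T$ and $\Psi$, and part (1)

Put $\mathcal T'=\widehat{\mathrm{Hom}}(k,k)$. By (2.3), the fibre of $\mathcal E\to\mathcal T'$ is $Dk\otimes_Rk$. As a left $\mathcal E$-module, this is built from $k$.

Each $K_n$ is perfect and lies in $\mathrm{thick}(k)$, so
$$\mathcal T'\otimes_{\mathcal E}\mathrm{Hom}_R(K_n,k)\simeq\widehat{\mathrm{Hom}}(K_n,k)=0.$$
Since $k=\Gamma k=\operatorname{colim}\mathrm{Hom}_R(K_n,k)$, we get $\mathcal T'\otimes_{\mathcal E}k=0$. Hence $\mathrm{Hom}_{\mathcal E}(k,\mathcal T')=0$. This identifies $\mathcal T'$ with $L_k\mathcal E$.

The natural maps
$$\mathrm{Hom}_R(k,M)\otimes_{\mathcal E}\mathcal T\to\Psi M,\qquad \widehat{\mathrm{Hom}}(M,N)\to\mathrm{Hom}_{\mathcal T}(\Psi M,\Psi N)$$
are equivalences for $M=k$, hence for $M\in\mathrm{thick}(k)$.

For general fg $M$, both $\mathrm{Hom}_R(k,M)$ and $\Psi M$ are $\mathfrak m$-torsion. Each is therefore the colimit of its values on $DK_n\otimes_RM\in\mathrm{thick}(k)$. So the first map is always an equivalence, and
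$$\mathrm{Hom}_{\mathcal T}(\Psi M,\Psi N)\simeq\lim_n\widehat{\mathrm{Hom}}(DK_n\otimes_RM,N)\simeq\lim_nK_n\otimes_R\widehat{\mathrm{Hom}}(M,N).$$
This proves (1).

### Part (2)

The module $\mathrm{Hom}_R(M,N)$ is complete for fg $N$. By (1) and (2.3), $\Psi$ is fully faithful if and only if
$$DM\otimes_RN\text{ is complete for all fg }M,N. \tag{5.1}$$
We first show that (5.1) holds if and only if $C_G(E)$ is Gorenstein for every $E\ne1$.

*Sufficiency.* Let $\mathfrak p\ne\mathfrak m$, and choose $E$ minimal with $\mathfrak p\in V_E$. Then $E\neq1$, so $R_C$ is a shift of $\omega_C$. By Lemma 3.1 with $n=1$, and (3.2), there is $\zeta\notin\mathfrak p$ such that $\zeta\colon R\to R$ factors through a finite sum of shifts of $\omega$. After multiplying by an element of $\mathfrak m\smallsetminus\mathfrak p$, we may assume $\zeta\in\mathfrak m$.

On $DM\otimes_RN$, multiplication by $\zeta$ then factors through a finite sum of shifts of $M^\dagger\otimes_RN$. That module is bounded above, hence complete. So $\zeta$ acts on $\mathrm{Hom}_R(R[1/\zeta],DM\otimes_RN)$ both invertibly and as zero, and this spectrum vanishes. As $\mathfrak p$ varies, these elements $\zeta$ generate an ideal with radical $\mathfrak m$. This proves (5.1).

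*Necessity.* Suppose $E\ne1$ and $C=C_G(E)$ is not Gorenstein. Put $X=DR_E$. Since $R\simeq\mathrm{Hom}_R(\omega,\omega)$ and $R_E^\dagger\simeq R_E$, we have an equivalence of $R_E$-modules
$$X\simeq\mathrm{Hom}_R(\omega,R_E).$$

We claim that $\pi_*X$ has elements of arbitrarily high degree that are killed by no member of $\mathcal N$. By Lemmas 2.1(1) and 2.2(3), $W_{\omega_C}$ is nonzero in arbitrarily low degrees. By Lemma 3.2(3), $\pi_*\mathrm{Hom}_R(\omega_C,R_E)$ therefore contains the submodule $\mathrm{Hom}_k(W_{\omega_C},H_E)$, which has no $\mathcal N$-torsion and is unbounded above.

On this submodule, precomposition with $\eta$ is multiplication by its restriction to $E$, which is injective. By (3.2), precomposition with $\eta$ factors through a finite sum of shifts of $\pi_*X$. The claim follows.

Since $C$ is not regular, $W=W_{R_E}$ has an infinite homogeneous basis $w_1,w_2,\dots$. By Lemma 3.2(2), choose $v_j\in\pi_*(R_E\otimes_RR_E)$ and $s_j\in\mathcal N$ with $\rho(v_j)=s_jw_j$. Choose $c\in\mathcal N\cap H^2(BE)$.

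By the claim, there are $y_j\in\pi_*X$, killed by no member of $\mathcal N$, with
$$|y_j|+|v_j|=2m_j+\epsilon_j,\qquad m_j\ge j,\quad \epsilon_j\in\{0,1\}.$$
Choose an infinite set $J$ of indices on which $\epsilon_j$ is constant.

Suppose that
$$Q=DR_E\otimes_RR_E=X\otimes_{R_E}(R_E\otimes_RR_E)$$
is complete. Since $H_E$ is finite over $H$, it is then $c$-complete. So $\pi_*Q\to\lim_n\pi_*Q/c^n\pi_*Q$ is onto in each degree. Choose an element mapping to the series
$$\sum_{j\in J}c^{m_j}\,y_j\otimes v_j .$$
Apply $1\otimes\rho$ to obtain an element of $\pi_*X\otimes_kW=\bigoplus_j\pi_*X\cdot w_j$.

For $j\in J$, its $j$th component is congruent to $\pm c^{m_j}s_jy_j$ modulo $\bigcap_nc^n\pi_*X$. This intersection is zero by (2.2). So infinitely many components are nonzero, which is impossible in a direct sum. Thus (5.1) fails.

*Reduction to elements of order $p$.* If $C_G(g)$ is Gorenstein, then (5.1) holds for that group, because $DM$ is then fg. Applying necessity to $C_G(g)$ shows that $C_G(E)$ is Gorenstein for every $E\ni g$. This completes (2).

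### Part (3)

By Morita theory and idempotent completeness, $\Psi$ is an equivalence onto $D^c(\mathcal T)$ if and only if $k$ generates $D_{sg}(R)$ as a thick subcategory.

If $k$ generates, then $\mathfrak m$ acts nilpotently on each object. So $Y_G\subseteq\{\mathfrak m\}$ by Theorem A.

Conversely, suppose $Y_G\subseteq\{\mathfrak m\}$. By A(b), there is $n$ such that each $x_i^n$ annihilates $D_{sg}(R)$. Every object $M$ is then a summand of $K_n\otimes_RM\in\mathrm{thick}(k)$.

Finally, $Y_G\subseteq\{\mathfrak m\}$ says that $C_G(E)$ is regular for every $E\ne1$. If $C_G(g)$ is regular, its singularity category is zero, so its nucleus is empty by Theorem A. Hence $C_G(E)$ is regular for every $E\ni g$. ∎

## 6. Proof of Theorem C

Here $D=\Sigma^a(-)^\dagger$. Put $Q=DM\otimes_RN$ and $Q'=DN\otimes_RM$. By Lemmas 2.1 and 2.2, the biduality maps for $M,N,Q,Q'$ are equivalences. In particular,
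$$\mathrm{Hom}_R(M,N)\simeq DQ',\qquad\mathrm{Hom}_R(N,M)\simeq DQ.$$

Under these identifications, $\nu_{M,N}\colon Q\to DQ'$ and $\nu_{N,M}\colon Q'\to DQ$ are the two adjoints of the evaluation pairing $Q\otimes_RQ'\to R$. So $D\nu_{M,N}$ identifies with $\nu_{N,M}$. Applying $D$ to (2.3) gives
$$D\,\widehat{\mathrm{Hom}}(M,N)\simeq\mathrm{fib}(\nu_{N,M})\simeq\Sigma^{-1}\widehat{\mathrm{Hom}}(N,M).$$
This is the stated duality.

Suppose the condition in B(3) holds, so that $k$ generates $D_{sg}(R)$. By (2.3), $\widehat{\mathrm{Hom}}(k,k)$ is torsion and degreewise finite. The same then holds for all mapping spectra. On torsion modules $\dagger$ is $k$-linear duality, so $\Sigma^{-a-1}$ is a Serre functor.

If the condition fails, choose $E\ne1$ with non-regular centralizer. By Lemma 3.2, $\pi_0\mathrm{Hom}_R(R_E,R_E)$ contains
$$\prod_{j\ge0}\mathrm{Hom}_k\big((W_{R_E})_{-j},H^j(BE)\big).$$
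This is infinite dimensional, since $H^j(BE)\neq0$ for all $j\ge0$. But $\pi_0(DR_E\otimes_RR_E)$ is finite dimensional. By (2.3), $\pi_0\widehat{\mathrm{Hom}}(R_E,R_E)$ is infinite dimensional. ∎

## 7. Proof of Theorem D

Let $\tau_1,\dots,\tau_s$ be central parameters. After squaring them, we may assume that they have even degree. Then $k[x,\tau]$ acts centrally on $D(R)$. Let $\Lambda$ be its degreewise $(x)$-adic completion, a graded Noetherian ring.

**Lemma 7.1.** *For fg $M,N$, the group $U(N)=\pi_*\mathrm{Hom}_R(M,N)$ is a finitely generated $\Lambda$-module, naturally in $N$.*

*Proof.* Let $k[x,\tau]$ act on the terms of (2.2) through $N$. These terms are bounded above, and the $x_i$ have negative homotopy degree. So each homogeneous power series acts on an element by a finite sum. Thus $U(N)$ is naturally a $\Lambda$-module, and it is $(x)$-adically separated.

Since the $x_i$ act as zero on $k$, the module $U(k)$ is a quotient of $\pi_*\mathrm{Hom}_R(M/\!/x,k)$. The latter is finitely generated over $k[\tau]$, because $M/\!/x\in\mathrm{thick}(k)$. So $U(N')$ is finitely generated for every $N'\in\mathrm{thick}(k)$.

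Put $N_i=N/\!/(x_1,\dots,x_i)$. Then $N_r\in\mathrm{thick}(k)$, and there are injections
$$U(N_{i-1})/x_iU(N_{i-1})\hookrightarrow U(N_i).$$
If $U(N_i)$ is finitely generated, so is the left side. Lifts of its generators generate $U(N_{i-1})$ by successive approximation, since $\Lambda$ is complete and $U(N_{i-1})$ is separated. Descending induction on $i$ finishes the proof. ∎

### Generation

Let $N$ be fg. By Lemma 7.1 with $M=A$, there is a map to $N$ from a finite sum of shifts of $A$ that is onto on $\pi_*\mathrm{Hom}_R(A,-)$. Its cofibre $N^{(1)}$ is fg, and $N\to N^{(1)}$ is an $A$-ghost.

Repeat this $\ell$ times. By Lemma 2.4, the map $N\to N^{(\ell)}$ is zero. So $N$ is a retract of its fibre, which is an $\ell$-step extension of finite sums of shifts of $A$. The description of $D_{sg}(R)$ follows from Morita theory and Lemma 2.3.

### Groups with central parameters

Regular groups need no parameters. For a product, use the classes $\tau\otimes1$ and $1\otimes\tau'$ and the Künneth theorem.

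**The group $A_4$ at $p=2$.** Let $I$ be the augmentation ideal of $kV_4$. An equivariant splitting of $I\to I/I^2$ identifies $kV_4$, $C_3$-equivariantly, with the exterior algebra on $I/I^2$. This grades $kA_4$ so that $\mathrm{Ext}^n(k,k)$ is pure of weight $n$. Hence $R$ is formal as an associative algebra.

Its cohomology is the hypersurface $k[u,v,w]/(u^3+v^2+vw+w^2)$. The Eisenbud operator of a hypersurface is a Hochschild class, and $\mathrm{Ext}_H(k,k)$ is finite over it [Gu].

**Chevalley groups.** Let $G=L(q)$, and put $P=R_L$ and $P^e=P\otimes_kP$. By Borel's theorem, $\pi_*P=k[y_1,\dots,y_n]$ with generators of even degree.

By [F, Theorem 12.2], $BG^\wedge_p$ is the homotopy pullback of the diagonal of $BL^\wedge_p$ along $(1,\psi^q)$. The Eilenberg–Moore theorem gives
$$R\simeq P\otimes_{P^e}P',$$
where $P'$ is $P$ regarded as a $P^e$-algebra through $(1,\psi^q)$. Put
$$B=R\otimes_{P'}k=P\otimes_{P^e}k\simeq C^*(L),\qquad \mathcal D=\mathrm{Hom}_B(k,k).$$

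As a space, $L$ is mod $p$ equivalent to $T^b\times\widetilde L$, with $\widetilde L$ a simply connected compact Lie group. Hence
$$\pi_*\mathcal D=k[[t_1,\dots,t_b]]\otimes_k H_*(\Omega\widetilde L;k),\qquad |t_i|=0.$$
By Bott's results on loop groups, this is concentrated in even degrees. It is a commutative algebra generated over $\pi_0\mathcal D$ by finitely many classes $\bar\tau_i$.

The $B$-module $B\otimes_Rk\simeq k\otimes_{P'}k$ is finite dimensional. It lies in $\mathrm{thick}(k)$ by the proof of Lemma 2.1(2). So $\mathcal E=\mathrm{Hom}_B(B\otimes_Rk,k)$ is a perfect $\mathcal D$-module. Therefore $\pi_*\mathcal E$ is finitely generated over $\pi_*\mathcal D$. Being degreewise finite, it is finitely generated over $k[\bar\tau]$.

It remains to lift the $\bar\tau_i$ to Hochschild classes. Put $Q=P\otimes_{P^e}P$ and
$$\mathcal H_j=\mathrm{Hom}_Q\big(P,\;P/\!/(y_1,\dots,y_j)\big).$$
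Each $\mathcal H_j$ is $(y)$-complete, and $\mathcal H_j=\mathcal H_{j-1}/\!/y_j$. Moreover $\mathcal H_n\simeq\mathcal D$, and the map $\mathcal H_0\to\mathcal D$ is $-\otimes_Pk$.

If $\mathcal H_j$ has no odd homotopy, then $y_j$ acts surjectively on $\pi_{\rm odd}\mathcal H_{j-1}$. Completeness forces that group to vanish. By descending induction, every $\mathcal H_j$ has only even homotopy, so $\pi_*\mathcal H_0\to\pi_*\mathcal D$ is onto.

Lift the $\bar\tau_i$ to $\mathcal H_0$ and base change along $P^e\to P'$. This gives endomorphisms of $R$ over $R\otimes_{P'}R$, hence over $R\otimes_kR$. They act on $k$ by the images of the $\bar\tau_i$ under $\mathcal D\to\mathcal E$. They are therefore central parameters. ∎

## References

- [AGH] B. Antieau, D. Gepner, J. Heller, *K-theoretic obstructions to bounded t-structures*, Invent. Math. 216 (2019).
- [B] D. J. Benson, *Cohomology of modules in the principal block of a finite group*, New York J. Math. 1 (1995).
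- [BC] D. J. Benson, J. F. Carlson, *Modules with finitely generated cohomology*, arXiv:2308.09579.
- [BCR] D. J. Benson, J. F. Carlson, G. R. Robinson, *On the vanishing of group cohomology*, J. Algebra 131 (1990).
- [BG] D. J. Benson, J. P. C. Greenlees, *Modules with finitely generated cohomology, and singularities of $C^*BG$*, arXiv:2305.08580.
- [DG] W. G. Dwyer, J. P. C. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002).
- [DGI] W. G. Dwyer, J. P. C. Greenlees, S. Iyengar, *Duality in algebra and topology*, Adv. Math. 200 (2006).
- [F] E. M. Friedlander, *Étale Homotopy of Simplicial Schemes*, Ann. of Math. Studies 104 (1982).
- [G] J. P. C. Greenlees, *The singularity category and duality for complete intersection groups*, arXiv:2504.03050.
- [GS] J. P. C. Greenlees, G. Stevenson, *Morita theory and singularity categories*, Adv. Math. 365 (2020).
- [Gu] T. H. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. 34 (1974).
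- [KN] B. Keller, P. Nicolás, *Weight structures and simple dg modules for positive dg algebras*, arXiv:1009.5904.
- [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- [P] T. Peirce, *The nucleus of a compact Lie group, and support of singularity categories*, arXiv:2405.00457.
- [Q] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971).
- [T] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
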